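\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\Ue{U_\varepsilon^{\mathrm{res}}(L\mathfrak{sl}_2)}
\def\CZ{\mathcal{C}_{\varepsilon^{\mathbb Z}}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbb{Z}}

\title{Quantum affine $\mathfrak{sl}_2$ at roots of unity and generalised cluster algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varepsilon$ be a root of unity whose square has order $l$. Gleitz identified the Grothendieck ring of a tensor category of $\Ue$-modules with a generalised cluster algebra of type $C_{l-1}$, and described its simple classes in terms of cluster monomials. We give a short proof of this theorem. The exchange relations follow from one telescoping formula, and the simplicity of cluster monomials follows from a comparison of highest and lowest monomials.
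\end{abstract}

\section{Introduction}

In the cluster algebras of Fomin and Zelevinsky \cite{FZ1}, every exchange relation has a binomial on its right-hand side. Chekhov and Shapiro \cite{CS} allowed longer polynomials, and so obtained \emph{generalised cluster algebras}. This note concerns one of them, the algebra $\mathcal A_n$ of type $C_n$ with exchange polynomials $u+v$ and $u^2+\lambda uv+v^2$.

The same algebra occurs in representation theory. The finite-dimensional modules over restricted quantum loop algebras at a root of unity $\varepsilon$ were studied by Chari and Pressley \cite{CP2} and by Frenkel and Mukhin \cite{FM2}. Following the programme of Hernandez and Leclerc \cite{HL}, Gleitz \cite{G} proved that $\mathcal A_{l-1}$ is the Grothendieck ring of a category $\CZ$ of $\Ue$-modules, and that the simple classes are the products of a cluster monomial and a Tchebychev polynomial in $\lambda$ (see Theorem \ref{main}). Fraser \cite{Fr} conjectured an extension to $\mathfrak{sl}_k$, and An, Li and Luo \cite{ALL} established the ring isomorphism for $\mathfrak{sl}_3$.

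The proof in \cite{G} treats the two rings separately. It shows that $\mathcal A_n$ is a polynomial ring by means of the finite type classification, the linear independence of ordinary cluster monomials, and a unitriangular change of basis. It then quotes the irreducibility theorem for tensor products of evaluation modules \cite[Theorem 9.6]{CP2}.

We need none of these four ingredients. We embed the cluster algebra directly in the ring of Laurent polynomials where $\varepsilon$-characters live (Section \ref{s2}). We then observe that an unwanted composition factor of a cluster monomial would bring both its highest and its lowest monomial into the character, and that this forces two diagonals to cross (Section \ref{s3}). The isomorphism and both bases follow at once (Section \ref{s4}). The results that we quote, all of which are also used in \cite{G}, are the basic properties of $\varepsilon$-characters and the factorisation through the Frobenius map. They are stated in Section \ref{s31}.

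Several of our tools are classical. The polygon model is that of \cite{FZ2}, and the decomposition into strings in Lemma \ref{strings} goes back to \cite{CP1}. Formula \eqref{tele} is a form of the quantum Wronskian relation \cite{BLZ}. Trinomial exchange relations were derived from hyperbolic geometry in \cite{CS} and from Pl\"ucker coordinates in \cite{Fr}. Lowest monomials appear in connection with irreducibility in \cite{FM1}. Our use of them was suggested by the way rigidity of quiver representations excludes monomials in \cite{Ce}.

\section{Cluster algebras}\label{s2}

Throughout, $l\geq 2$ and $n=l-1$.

\subsection{A generalised cluster algebra of type $C_n$}

Let $\mathcal F=\mathbb Q(\lambda,x_1,\dots,x_n)$. Put $d_k=1$ and $\theta_k(u,v)=u+v$ for $k<n$, and put $d_n=2$ and $\theta_n(u,v)=u^2+\lambda uv+v^2$. The initial seed of \cite{G} has cluster $(x_1,\dots,x_n)$ and exchange matrix $(\beta_{jk}d_k)$, where $(\beta_{jk})$ is the skew-symmetric adjacency matrix of the quiver
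\[
1\to2\to\dots\to n .
\]
In terms of quivers, the generalised mutation at $k$ replaces $x_k$ by the element $x_k'$ given by
\[
x_kx_k'=\theta_k\Big(\prod_{i\to k}x_i,\ \prod_{k\to j}x_j\Big).
\]
It adds $d_k$ arrows $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles. The polynomials $\theta_k$ are symmetric with extreme coefficients $1$, so they never change.

\begin{definition}
The algebra $\mathcal A_n$ is the subring of $\mathcal F$ generated by $\lambda$ and the variables of all clusters obtained by iterated mutation. We put
\[
\mathcal B=\{S_k(\lambda)\,x\ :\ k\geq0,\ x\text{ a cluster monomial}\},
\]
where a cluster monomial is a monomial in the variables of one cluster, and the Tchebychev polynomial $S_k$ is defined by $S_k(t+t^{-1})=t^k+t^{k-2}+\dots+t^{-k}$.
\end{definition}

\subsection{Combinatorics}

An \emph{arc} is a pair of integers $(a,b)$ with $2\leq b-a\leq l$, taken up to the translation $(a,b)\mapsto(a+l,b+l)$. In the $2l$-gon of \cite{G}, whose vertices are labelled by $2\Z/4l\Z$, it stands for the orbit of the diagonal $[2a,2b]$ under the central symmetry. It is a \emph{diameter} if $b-a=l$. Two arcs \emph{cross} if they have representatives $(a,b)$ and $(a',b')$ with $a<a'<b<b'$. A \emph{compatible family} is a finite multiset of pairwise non-crossing arcs, and a \emph{triangulation} is a maximal set of pairwise non-crossing arcs.

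\begin{lemma}\label{cut}
For every compatible family there is an integer $e$ such that all its arcs have representatives in $[e,e+l]$.
\end{lemma}

\begin{proof}
Take an arc $(e,f)$ of the family with $f-e$ maximal. If a representative $(a,b)$ of an arc of the family satisfied $a<e<b$, then $b<f$ by maximality, and the two arcs would cross. Hence neither $e$ nor $e+l$ lies strictly between the ends of any representative.
\end{proof}

A triangulation $T$ therefore consists of one diameter $(e,e+l)$ together with the $n-1$ diagonals of an ordinary triangulation of the polygon with vertices $e,e+1,\dots,e+l$. We attach to it a quiver $Q(T)$ with vertex set $T$. Each triangle $a<b<c$ contributes the arrows
\[
(a,b)\to(a,c)\to(b,c)\to(a,b),
\]
where the pairs $(i,i+1)$ and the arrows meeting them are omitted. The triangulation $T_0=\{(-1,k):1\leq k\leq n\}$ gives the initial quiver, with the diameter at the vertex $n$.

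Every arc of $T$ can be \emph{flipped}. A diagonal is replaced by the other diagonal of its quadrilateral. The diameter, which is a side of a unique triangle $e<c<e+l$, is replaced by $(c,c+l)$. Flips of the first kind connect all triangulations with a given diameter, and every $c$ between $e$ and $e+l$ occurs for one of these. Hence flips connect all triangulations.

\subsection{Exchange relations}

Let $y_i$ $(i\in\Z)$ be indeterminates subject only to $y_{i+l}=y_i$. We say that a Laurent polynomial has \emph{leading term} $m$ if it is the monomial $m$ plus terms of smaller total degree. Put $\Y=y_1\cdots y_l$ and $z=\Y+\Y^{-1}$. For integers $a<b$, put
\begin{equation}\label{defX}
X_{ab}=\sum_{c=a+1}^{b}(y_{a+1}\cdots y_{c-1})\,(y_{c+1}\cdots y_b)^{-1}.
\end{equation}
Then $X_{a,a+1}=1$ and $X_{a+l,b+l}=X_{ab}$, and $X_{ab}$ has leading term $m_{ab}=y_{a+1}\cdots y_{b-1}$.

\begin{lemma}\label{relations}
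We have
\begin{align}
X_{ac}X_{bd}&=X_{ab}X_{cd}+X_{bc}X_{ad} &&(a<b<c<d),\label{ptolemy}\\
X_{e,e+l}X_{c,c+l}&=X_{ec}^2+z\,X_{ec}X_{c,e+l}+X_{c,e+l}^2 &&(e<c<e+l).\label{diam}
\end{align}
\end{lemma}

\begin{proof}
Define $p_i$ and $s_i$ for $i\in\Z$ by $p_0=1$, $p_i=y_ip_{i-1}$, $s_0=0$ and $s_i-s_{i-1}=p_{i-1}p_i$. The term of index $c$ in \eqref{defX} is $p_{c-1}p_c/(p_ap_b)$, so
\begin{equation}\label{tele}
X_{ab}=\frac{s_b-s_a}{p_ap_b}.
\end{equation}
Thus \eqref{ptolemy} is the identity
\[
(s_c-s_a)(s_d-s_b)=(s_b-s_a)(s_d-s_c)+(s_c-s_b)(s_d-s_a).
\]
For \eqref{diam}, write $u=X_{ec}=X_{e+l,c+l}$ and $v=X_{c,e+l}$. Split $s_{e+l}-s_e$ at $s_c$, and split $s_{c+l}-s_c$ at $s_{e+l}$. Since $p_{i+l}=\Y p_i$, we get
\[
X_{e,e+l}=\frac{p_c}{p_e}(\Y^{-1}u+v),\qquad X_{c,c+l}=\frac{p_e}{p_c}(\Y u+v).
\]
The product of these is $u^2+zuv+v^2$.
\end{proof}

\begin{proposition}\label{model}
There is a field embedding $\iota:\mathcal F\to\mathbb Q(y_1,\dots,y_l)$ with $\iota(\lambda)=z$ and $\iota(x_k)=X_{-1,k}$. The images of the clusters of $\mathcal A_n$ are exactly the sets $\{X_{ab}:(a,b)\in T\}$, where $T$ is a triangulation, and mutations correspond to flips.
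\end{proposition}

\begin{proof}
The leading terms of $X_{-1,1},\dots,X_{-1,n},z$ are $y_0,\ y_0y_1,\ \dots,\ y_0\cdots y_{l-1}$. They are multiplicatively independent, so these $l$ elements are algebraically independent, and $\iota$ exists.

Call $(\{X_{ab}\}_{(a,b)\in T},Q(T))$ the seed of $T$, with the diameter at the vertex $n$. The initial seed is mapped to the seed of $T_0$, and flips connect all triangulations. It is therefore enough to check that mutating the seed of $T$ at an arc gives the seed of the flipped triangulation.

Let $(a,c)\in T$ be a diagonal of the quadrilateral $a<b<c<d$. It receives arrows from $(a,b)$ and $(c,d)$, and sends arrows to $(b,c)$ and $(a,d)$. By \eqref{ptolemy}, the new variable is $X_{bd}$. The mutation reverses these arrows, deletes $(b,c)\to(a,b)$ and $(a,d)\to(c,d)$, and creates $(a,b)\to(a,d)$ and $(c,d)\to(b,c)$. This is the quiver of the flipped triangulation. The case of the diagonal $(b,d)$ follows, since mutation is an involution.

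Let $\delta=(e,e+l)$ be the diameter, and let $\gamma=(e,c)$ and $\gamma'=(c,e+l)$ be the other sides of its triangle. The arrows at $\delta$ are $\gamma\to\delta\to\gamma'$, so by \eqref{diam} the new variable is $X_{c,c+l}$. As $d_n=2$, the cycle $\gamma\to\delta\to\gamma'\to\gamma$ is reversed. The reversed cycle is the contribution of the triangle $c<e+l<c+l$, and the other triangles are unchanged up to translation.
\end{proof}

As in \cite{G}, we write $x_{2a,2b}$ for the cluster variable attached to the arc $(a,b)$, so that $\iota(x_{2a,2b})=X_{ab}$. We denote by $\mathcal S$ the set of monomials in the $l$ \emph{small} variables $x_{2i-2,2i+2}$.

For a compatible family $\Gamma$, let $x_\Gamma$, $X_\Gamma$ and $m_\Gamma$ be the products of the $x_{2a,2b}$, of the $X_{ab}$ and of the $m_{ab}$ over $(a,b)\in\Gamma$. By Proposition \ref{model}, the $x_\Gamma$ are exactly the cluster monomials.

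\section{Representations of quantum affine $\mathfrak{sl}_2$}\label{s3}

\subsection{$\varepsilon$-Characters}\label{s31}

Let $\varepsilon=\exp(i\pi/l)$ for even $l$, and $\varepsilon=\exp(2i\pi/l)$ for odd $l$. By a module we mean a finite-dimensional $\Ue$-module of type 1. Its $\varepsilon$-character is a Laurent polynomial with non-negative coefficients in variables $Y_a$ $(a\in\mathbb C^*)$. Since $\varepsilon^2$ has order $l$, we may identify $y_i$ with $Y_{\varepsilon^{2i}}$. A monomial is \emph{dominant} if it has no negative exponent. A dominant monomial in the $y_i$ is \emph{$l$-acyclic} if it is not divisible by $\Y$.

\begin{theorem}[{\cite[Theorem 2.4, Proposition 2.5, Section 3]{FM2}}]\label{basic}
\leavevmode
\begin{enumerate}
\item[(i)] The map $\chi_\varepsilon$ is an injective ring homomorphism on the Grothendieck ring of modules.
\item[(ii)] The simple modules $L(m)$ are indexed by the dominant monomials $m$, and $\chi_\varepsilon(L(m))$ has leading term $m$.
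\item[(iii)] For every arc $(a,b)$ there is a module $W_{ab}$ with $\chi_\varepsilon(W_{ab})=X_{ab}$.
\end{enumerate}
\end{theorem}

In (iii), $W_{ab}$ is the specialisation at $q=\varepsilon$ of the evaluation module with highest monomial $Y_{q^{2a+2}}\cdots Y_{q^{2b-2}}$. The $q$-character of the latter is \eqref{defX} with $y_i=Y_{q^{2i}}$ \cite[Section 4.1]{FR}.

We also use the factorisation through the Frobenius map. For $\mathfrak{sl}_2$ and monomials in the $y_i$ it reads as follows.

\begin{theorem}[{\cite[Theorems 5.4 and 5.7, Lemma 5.8]{FM2}}]\label{frob}
If $m$ is $l$-acyclic and $k\geq0$, then $L(m\Y^k)\cong L(m)\otimes L(\Y^k)$. The module $L(\Y^k)$ is the Frobenius pullback of a $(k+1)$-dimensional evaluation module of $L\mathfrak{sl}_2$, and $\chi_\varepsilon(L(\Y^k))=S_k(z)$.
\end{theorem}

Let $\CZ$ be the tensor category of modules whose composition factors are of the form $L(m)$, with $m$ a monomial in the $y_i$. Let $R$ be its Grothendieck ring. The \emph{standard modules} of $\CZ$ are the tensor products of the modules $L(y_i)$.

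\subsection{Simple modules}

It remains to determine $L(m)$ when $m$ is $l$-acyclic.

\begin{lemma}\label{strings}
The map $\Gamma\mapsto m_\Gamma$ is a bijection from compatible families to $l$-acyclic monomials.
\end{lemma}

\begin{proof}
By Lemma \ref{cut}, some $y_e$ does not divide $m_\Gamma$, so $m_\Gamma$ is $l$-acyclic. Conversely, let $m$ be dominant and not divisible by $y_e$. Any $\Gamma$ with $m_\Gamma=m$ is represented in $[e,e+l]$. There, two arcs are non-crossing exactly when their interiors $\{a+1,\dots,b-1\}$ are nested or are separated by at least one integer. So the maximal interiors in $\Gamma$ must be the maximal runs of consecutive indices $i$ with $y_i\mid m$. Take one arc for each run, divide $m$ by the corresponding monomials $m_{ab}$, and repeat. Each step is forced. The result is compatible, because each new run lies inside a run of the previous step.
\end{proof}

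Let $\sigma$ be the automorphism $y_i\mapsto y_{i+1}^{-1}$, and put $A_i=y_iy_{i+1}$, so that $\sigma(A_i^{-1})=A_{i+1}$. The terms of index $c+1$ and $c$ in \eqref{defX} have ratio $A_c$. Counting from either end of the sum, the term of index $c$ is therefore
\begin{equation}\label{ends}
m_{ab}\prod_{c\leq i<b}A_i^{-1}\;=\;\sigma(m_{ab})\prod_{a<i<c}A_i .
\end{equation}
In particular, $X_\Gamma$ has leading term $m_\Gamma$ and contains the monomial $\sigma(m_\Gamma)$.

\begin{proposition}\label{simple}
For every compatible family $\Gamma$, we have $\chi_\varepsilon(L(m_\Gamma))=X_\Gamma$.
\end{proposition}

\begin{proof}
We use induction on the degree of $m=m_\Gamma$. Represent the arcs of $\Gamma$ by pairs $(a_s,b_s)$ in $[e,e+l]$, as in Lemma \ref{cut}. The module $\bigotimes_sW_{a_sb_s}$ has character $X_\Gamma$, so $L(m)$ occurs in it exactly once. Suppose that it has another composition factor $L(m')$. Then $\deg m'<\deg m$, and every monomial of $\chi_\varepsilon(L(m'))$ occurs in $X_\Gamma$.

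Since $m'$ occurs in $X_\Gamma$, the left-hand side of \eqref{ends} gives
\begin{equation}\label{top}
m'=m\prod_s\ \prod_{c_s\leq i<b_s}A_i^{-1},\qquad a_s<c_s\leq b_s .
\end{equation}
All indices $i$ here satisfy $e<i<e+l$. The variable $y_{e+l}$ does not divide $m$, and $m'$ is dominant. Hence $A_{e+l-1}$ does not appear in \eqref{top}, and $y_{e+l}$ does not divide $m'$.

Thus $m'$ is $l$-acyclic. By Lemma \ref{strings} and induction, $\sigma(m')$ occurs in $\chi_\varepsilon(L(m'))$, and hence in $X_\Gamma$. The right-hand side of \eqref{ends} gives
\[
\sigma(m')=\sigma(m)\prod_s\ \prod_{a_s<i<c'_s}A_i,\qquad a_s<c'_s\leq b_s .
\]
Applying $\sigma$ to \eqref{top} and comparing, we obtain
\begin{equation}\label{compare}
\prod_s\ \prod_{c_s<i\leq b_s}A_i\;=\;\prod_s\ \prod_{a_s<i<c'_s}A_i .
\end{equation}
Only $A_{e+1},\dots,A_{e+l-1}$ appear in \eqref{compare}, and these are multiplicatively independent. So both sides involve the same set $J$ of indices, which is non-empty because $m'\neq m$.

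Let $j=\max J$. From the right-hand side of \eqref{compare}, there is a $t$ with $a_t<j<c'_t$, and then $a_t+1\in J$. From the left-hand side, there is an $s$ with $c_s<a_t+1\leq b_s$, and then $b_s\in J$. Altogether,
\[
a_s<c_s\leq a_t<b_s\leq j<c'_t\leq b_t .
\]
So the arcs $(a_s,b_s)$ and $(a_t,b_t)$ cross, which is a contradiction.
\end{proof}

\begin{example}
In type $C_3$, the family $\Gamma=\{(0,2),(0,3)\}$ gives
\[
X_\Gamma=y_1^2y_2+y_1+y_1^2y_3^{-1}+2y_1y_2^{-1}y_3^{-1}+y_2^{-2}y_3^{-1}.
\]
There is a second dominant monomial, namely $y_1$. But $\sigma(y_1)=y_2^{-1}$ is absent, so $L(y_1)$ cannot be a composition factor.
\end{example}

\section{The cluster structure on $K_0(\CZ)$}\label{s4}

\begin{theorem}[{\cite[Theorem 4.1]{G}}]\label{main}
There is a ring isomorphism $\varphi:\mathcal A_{l-1}\to R$ with $\varphi(\lambda)=[L(\Y)]$ and
\[
\varphi(x_{2a,2b})=[L(Y_{\varepsilon^{2a+2}}Y_{\varepsilon^{2a+4}}\cdots Y_{\varepsilon^{2b-2}})]
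\]
for every arc $(a,b)$. The sets $\mathcal S$ and $\mathcal B$ are $\Z$-bases of $\mathcal A_{l-1}$. The isomorphism takes $\mathcal S$ onto the classes of standard modules, and $\mathcal B$ onto the classes of simple modules.
\end{theorem}

\begin{proof}
By Lemma \ref{strings}, every dominant monomial in the $y_i$ is uniquely of the form $m_\Gamma\Y^k$. Theorem \ref{frob} and Propositions \ref{simple} and \ref{model} give
\begin{equation}\label{final}
\chi_\varepsilon(L(m_\Gamma\Y^k))=S_k(z)\,X_\Gamma=\iota\big(S_k(\lambda)\,x_\Gamma\big).
\end{equation}
Hence $\iota(\mathcal B)$ is the set of characters of the simple objects of $\CZ$, and so $\chi_\varepsilon(R)\subset\iota(\mathcal A_{l-1})$. The reverse inclusion holds because $\chi_\varepsilon(R)$ is a ring and $\mathcal B$ contains the generators $\lambda$ and $x_{2a,2b}$ of $\mathcal A_{l-1}$.

Both $\iota$ and $\chi_\varepsilon$ are injective, so $\varphi=\chi_\varepsilon^{-1}\circ\iota$ is a ring isomorphism. By \eqref{final}, it has the stated values on the generators, and it takes $\mathcal B$ bijectively onto the basis of simple classes.

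Finally, $\varphi(x_{2i-2,2i+2})=[L(y_i)]$, so $\varphi$ takes $\mathcal S$ onto the standard classes. These form a basis: by Theorem \ref{basic}, the class $\prod_i[L(y_i)]^{k_i}$ equals $[L(\prod_iy_i^{k_i})]$ plus simple classes of smaller degree.
\end{proof}

\end{document}
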